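\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A cascade of cluster ground states in the fully quantum spin-electron diamond chain with different Land\'e g-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-electron diamond chain with different Land\'e g-factors is studied with quantum nodal spins of any size $S$ and an XXZ exchange, isotropic exchange included. Its ground-state phase diagram is determined rigorously when the Zeeman energy of the nodal spins exceeds that of the electrons by a large multiple of the exchange, apart from a small neighborhood of one triple point. With Ising spins, the ferrimagnet turns directly into the unsaturated paramagnet. Quantum fluctuations replace this transition by a cascade of cluster phases with periods $2,3,\dots,N+1$. The number $N$ is found up to a bounded error: it grows linearly with the ratio of the g-factors, with an explicit slope. For $S\geq3/2$ the cascade is infinite at a suitably tuned anisotropy. Each cluster phase gives a step in the magnetization curve and in the fermionic concurrence.
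\end{abstract}

\maketitle

\section{Introduction}

Frustrated chains with local conservation laws are among the few interacting quantum magnets whose ground states can be identified exactly. In the spin-electron diamond chain, the frustration comes from electron hopping, which favors singlets on the interstitial sites \cite{pereira,torrico1}. Torrico, Pereira, Stre\v{c}ka and Lyra \cite{source} solved this chain for nodal Ising spins whose g-factor $g_2$ differs from the electronic one $g_1$. They found two ferrimagnetic phases (FRI$_1$ and FRI$_2$), an unsaturated paramagnet (UPA) and a saturated paramagnet (SPA). For $g_2>2g_1$, a rising field can drive the sequence FRI$_2$--UPA--SPA. Related exact work on diamond chains with unequal g-factors also uses nodal Ising spins \cite{ohanyan,torrico2}.

Fully quantum diamond chains have been studied mainly in zero field or with equal g-factors, and partly numerically. The spin-1/2 Heisenberg chain has one intermediate cluster phase \cite{tks,strecka}, and the chain with nodal spins 1 has three in zero field \cite{tsh}. Infinite sequences of phases have been predicted for other mixed diamond chains \cite{hts,hida} and for the orthogonal-dimer chain \cite{schulenburg}, on the basis of numerical data, finite-order series or conformal field theory.

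Here we remove the Ising assumption from the model of Ref.~\cite{source}. We prove that a large g-factor mismatch splits the FRI$_2$--UPA transition into a cascade, and we identify all of its phases. For isotropic exchange $J$, nodal spins 1/2, no Coulomb repulsion and hopping $0<t<J/2$, the magnetization curve passes through
\begin{equation}
\sqrt2\,\arctan\!\Big(\frac{1}{2\sqrt2}\Big)\Big(1-\frac{2t}{J}\Big)\frac{g_2}{g_1}+O(1)
\label{headline}
\end{equation}
new phases as $g_2/g_1\to\infty$. No fixed order of perturbation theory can give this count, because the order at which the cascade ends diverges with $g_2/g_1$. We therefore control the expansion to all orders.

\section{Model and method}

Consider a periodic diamond chain with a quantum spin $\mathbf S_i$ of size $S$ on each nodal site and two electrons on each pair of interstitial sites. Let $\mathbf T_i$ be the total spin of the $i$th electron pair. The Hamiltonian is $\mathcal H=\sum_i\mathcal H_i$, with
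\begin{align}
\mathcal H_i={}&-t\sum_{\sigma}\big(c^\dagger_{i1\sigma}c_{i2\sigma}+\mathrm{h.c.}\big)+U\sum_{j=1}^2n_{ij\uparrow}n_{ij\downarrow}
+J\,[(\mathbf S_i+\mathbf S_{i+1})\cdot\mathbf T_i]_\Delta\nonumber\\
&-g_1hT_i^z-\tfrac12g_2h\,(S_i^z+S_{i+1}^z).
\end{align}
Here $[\mathbf S\cdot\mathbf T]_\Delta=S^zT^z+\Delta(S^xT^x+S^yT^y)$. The parameters $t,J,g_1,g_2,h$ are positive, and $U\geq0$. Up to the normalization of $J$ and $h$, the case $S=1/2$, $U=\Delta=0$ is the model of Ref.~\cite{source}.

We set $J=1$ and define
\begin{equation}
\varepsilon=\tfrac12\big(\sqrt{U^2+16t^2}-U\big),\qquad
\mu=2S-g_1h,\qquad D=2S+(g_2-g_1)h,
\end{equation}
together with
\begin{equation}
\alpha=S\Delta^2,\qquad \gamma^2=(S-1)\Delta^2,\qquad \lambda_0=2\alpha/D^3.
\end{equation}
The large parameter is $D$. We fix any $\Delta_0\geq1$ and assume $0<\Delta\leq\Delta_0$ and $D\geq D_0$. Unless stated otherwise, $D_0$, $C_0$, the generic constants $c,C$ and the constants in $O(\cdot)$ depend only on $S$ and $\Delta_0$.

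\subsection{Decomposition into clusters}

Each $\mathbf T_i^2$ is conserved. An electron triplet is a spin 1 on which hopping and repulsion vanish. An electron singlet is decoupled from the nodal spins and from the field. The lowest singlet $|s\rangle$ has energy $-\varepsilon$.

As in Ref.~\cite{tks}, the singlets cut the chain into independent clusters. An $n$-cluster is an open chain of $n$ triplets and $n+1$ nodal spins. If $E_n$ is its ground-state energy, then the cluster and one adjacent singlet have the energy per cell
\begin{equation}
e_n=\frac{E_n-\varepsilon}{n+1}.
\end{equation}
A ring of $N_c$ cells without singlets has ground-state energy $N_ce_\infty+O(1)$ as $N_c\to\infty$, where $e_\infty=\lim e_n$. Every other sector has a lowest energy per cell that is a weighted average of the $e_n$. In the thermodynamic limit, the phase is thus found by minimizing $e_n$ over $0\leq n\leq\infty$.

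\subsection{Convergent expansion of the cluster energies}

Put $x=S-S^z$ on nodal sites (type S) and $y=1+T^z$ on triplet sites (type T). The vacuum $|0\rangle$, with all $x=y=0$, is the classical FRI$_2$ state. Let $O_j=x_j$ on S sites and $O_j=y_j-1$ on T sites. On any open path of alternating S and T sites, with $L$ bonds, define $K=K_0+W$ by
\begin{align}
K_0&=(D-\mu)\sum x_j+\mu\sum y_j,\nonumber\\
W&=\sum_jf_jO_j+\sum_{b=(j,j+1)}\Big[-z_bO_jO_{j+1}+\frac{\tau_b}{2}(S^+T^-+S^-T^+)_b\Big].
\end{align}
At the \emph{physical point} $f_j=0$, $z_b=1$, $\tau_b=\Delta$, the Hamiltonian of an $n$-cluster equals $K-g_2hS(n+1)-n\mu$.

The transverse term creates or annihilates a pair consisting of one $x$ and one $y$ excitation. It preserves the neutral sector $\sum x=\sum y$, in which $K_0=D\sum x$.

\begin{lemma}\label{kt}
The Rayleigh--Schr\"odinger series of the vacuum in the neutral sector defines an eigenvalue $\E(f,z,\tau)$ of $K$. It is analytic for $|f_j|,|z_b|,|\tau_b|\leq cD$, where it satisfies $|\E|\leq C(L+1)D$. At the physical point it is the nondegenerate ground-state energy, provided $C_0/D\leq\mu\leq2S$.
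\end{lemma}

\begin{proof}
We use the Kirkwood--Thomas method \cite{kt} in its creation-operator form \cite{yarotsky,bdl}. For a configuration $\nu$ of occupation numbers, let $|\nu|$ be the number of excited sites, and let $x(\nu),y(\nu)$ be the total occupations. Let $Q_\nu$ be the product of $|\nu_j\rangle\langle0|$ over the excited sites. These operators commute, and $[K_0,Q_\nu]=K_0(\nu)Q_\nu$.

Put $X=\sum a_\nu Q_\nu$, summed over neutral $\nu\neq0$. Then $e^X|0\rangle$ is an eigenvector, with eigenvalue $\E=\langle0|e^{-X}We^X|0\rangle$, if
\begin{equation}
a_\nu=F(a)_\nu:=-\frac{\langle\nu|e^{-X}We^X|0\rangle}{K_0(\nu)}.
\end{equation}
Use the norm $\|a\|=\max_j\sum_{\nu\ni j}|\nu||a_\nu|$. Write $W=\sum_bW_b$, assigning each field to an adjacent bond, and let $\delta$ be the largest modulus of the parameters $f,z,\tau$. Only the part $X_b$ of $X$ whose configurations meet $b$ enters $\widetilde W_b=e^{-X}W_be^X$. Its $\ell^1$ operator norm is at most $2\|a\|$.

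Expand the exponentials. A term excites the site $j$ only if $j$ lies in $b$ or in one of the configurations $\nu$ used in that term. Each $\nu$ meets at most $2|\nu|$ bonds, and $K_0(\nu)\geq D|\nu|/2$ for neutral $\nu$. Hence
\begin{equation}
\|F(a)\|\leq C(\delta/D)(1+\|a\|)e^{4\|a\|}.
\end{equation}
For $\delta\leq cD$, this bound and Cauchy's estimate show that $F$ is a contraction of the unit ball. Its fixed point is analytic in the parameters and satisfies $\|a\|\leq C\delta/D$. This proves the first two assertions.

At the physical point, every configuration $\nu$, neutral or not, satisfies
\begin{equation}
(e^{-X}Ke^X-\E)|\nu\rangle=K_0(\nu)|\nu\rangle+\sum_{b\ \mathrm{meets}\ \nu}[\widetilde W_b,Q_\nu]|0\rangle.
\label{column}
\end{equation}
Now use the $\ell^1$ norm with weights $\theta^{x(\nu)}$, where $0<\theta\leq1$. In this norm $\|W_b\|\leq C/\theta$ and $\|X_b\|\leq C\theta/D$, so $\|\widetilde W_b-W_b\|\leq C/D$.

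Relative to the weight of $\nu$, each term of the sum in Eq.~(\ref{column}) is at most $C/\theta$. If the nodal end of $b$ is not excited in $\nu$, then $W_b$ can only create a pair, and the bound improves to $C(\theta+1/D)$. The whole sum therefore has relative norm at most
\[
C\theta^{-1}x(\nu)+C(\theta+1/D)\,y(\nu).
\]
Take $\theta=\Lambda/D$ with a large constant $\Lambda$, and then take $C_0$ and $D_0$ large. The last expression is then at most $K_0(\nu)/2$. The vacuum column of Eq.~(\ref{column}) vanishes. By Gershgorin's theorem for the remaining columns, all other eigenvalues of $K-\E$ are positive.
\end{proof}

Writing $\E_n$ for the physical value of $\E$ on an $n$-cluster, we have
\begin{equation}
E_n=-g_2hS(n+1)-n\mu+\E_n\qquad(\mu\geq C_0/D).
\label{En}
\end{equation}

\subsection{Interaction between singlets}

The monomials in the Taylor series of $\E$ obey three rules.

(a) The bonds that occur in a monomial form an interval, because the energy is additive across a bond with $z_b=\tau_b=0$.

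(b) Each $\tau_b$ occurs to an even power. Indeed, rotating all spins on one side of $b$ by $\pi$ about the $z$ axis changes only the sign of $\tau_b$.

(c) A site with no adjacent $\tau_b$ is frozen in its vacuum state. A frozen S site has $O_j=0$, so neither $f_j$ nor an adjacent $z_b$ can occur. A frozen T site splits the energy into a left part, a right part and the term $-f_j$.

Let $V_k$ be the sum, at the physical point, of the monomials whose interval contains exactly $k$ T sites, with intervals counted up to translation. Each such interval fits into an $n$-cluster in $n-k+1$ ways. Thus
\begin{equation}
\E_n=\sum_{k=1}^n(n-k+1)V_k,\qquad V_k=\E_k-2\E_{k-1}+\E_{k-2}\quad(k\geq2).
\label{Vk}
\end{equation}
It is known that the signs of such second differences select the phases. This criterion is used for domain walls in Refs.~\cite{fisher,harris} and for diamond chains in Ref.~\cite{hts}. The next lemma determines the signs up to $k$ of order $D$.

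\begin{lemma}\label{oz}
There is $\lambda=\lambda_0[1+O(1/D)]$ such that, for $k\geq2$,
\begin{equation}
V_k=A\lambda^k\varphi_k,\qquad A=D/\lambda_0,\qquad|\varphi_k|\leq Ce^{Ck/D}.
\label{global}
\end{equation}
Uniformly for $k/D$ in any fixed bounded interval,
\begin{align}
\varphi_k&=\Phi(k/D)+O(1/D),\label{phi}\\
\varphi_{k+1}-\varphi_k&=D^{-1}\Phi'(k/D)+O(D^{-2}+2^{-k}),\label{dphi}
\end{align}
where
\begin{equation}
\Phi(s)=\cosh2\gamma s-\Big(2+\frac{\gamma^2}{2}\Big)\frac{\sinh2\gamma s}{2\gamma}.
\end{equation}
For $\gamma=0$ this means $\Phi(s)=1-2s$.
\end{lemma}

\begin{proof}
The argument is a renewal decomposition of Ornstein--Zernike type.

\emph{Step 1: factorization.} Call a bond \emph{thin} in a monomial if it occurs only through the first power of $z_b$. Every other bond of the interval has degree at least two, by rule (b). The thin bonds cut the interval into \emph{blocks}. At $z_b=\tau_b=0$, the Hellmann--Feynman theorem gives
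\begin{equation}
\frac{\partial\E}{\partial z_b}=-\frac{\partial\E_{\rm left}}{\partial f_j}\,\frac{\partial\E_{\rm right}}{\partial f_{j+1}},\qquad b=(j,j+1),
\label{HF}
\end{equation}
identically in all other parameters.

For a block $B$, let $w_B(f)$ be the sum of the monomials in which all its bonds have degree at least two, evaluated at $z_b=1$, $\tau_b=\Delta$. Let $\ell_B$ be its derivative with respect to the field at one end. Let $r_B$ be its mixed derivative with respect to the fields at both ends. Both are taken at $f=0$. A single-site block has $r_B=0$, and it has $\ell_B=0$ for type S and $\ell_B=-1$ for type T.

By repeated use of Eq.~(\ref{HF}), the monomials with a given nonempty set of thin bonds sum to a product. It has a factor $-1$ for each thin bond, $\ell_B$ for each end block and $r_B$ for each interior block.

Give a block with $m$ T sites the weight $\zeta^m$. Let $p,u,v$ be the weighted sums of $-r_B$ over blocks with left and right end types (S,T), (S,S) and (T,T), respectively. By reflection, (T,S) also gives $p$. Let $\ell_S,\ell_T$ be the weighted sums of $\ell_B$, labeled by the type of the differentiated end. Let $w$ be the weighted sum of $w_B(0)$ over blocks with $m\geq2$. A thin bond always joins an S site to a T site, so the sum over block sequences is a geometric series of $2\times2$ matrices:
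\begin{align}
\sum_{k\geq2}V_k\zeta^k&=w-\begin{pmatrix}\ell_S&\ell_T\end{pmatrix}
\begin{pmatrix}-u&1-p\\1-p&-v\end{pmatrix}^{-1}\begin{pmatrix}\ell_S\\ \ell_T\end{pmatrix}\nonumber\\
&=w-\frac{v\ell_S^2+2(1-p)\ell_S\ell_T+u\ell_T^2}{(1-p)^2-uv}.
\label{gen}
\end{align}

\emph{Step 2: bounds on blocks.} By Lemma~\ref{kt} and Cauchy's estimate, a Taylor coefficient of degree $d$ is at most $C(L+1)D(cD)^{-d}$. Summing over degrees at least two on each of $L\geq1$ bonds, we find that a block with $i$ field derivatives contributes at most
\begin{equation}
C^L\Delta^{2q}D^{1-i-2L}.
\label{block}
\end{equation}
Here $q$ is any lower bound on the number of bonds that carry $\tau_b$. Omitting the lowest one or two degrees gains a factor $D^{-1}$ or $D^{-2}$, respectively.

By rule (c), every S site touches a bond carrying $\tau_b$. So does every T site, except possibly an undifferentiated end. Each bond has one end of each type, so $q$ may be taken as the larger of these two site counts.

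Put $\xi=\lambda_0\zeta$ and let $|\xi|\leq3$. Up to a factor $C^m$, Eq.~(\ref{block}) bounds the terms with $m$ T sites as follows:
\begin{equation}
\begin{array}{c|cccccc}
 &p&u&v&\ell_S&\ell_T&w\\ \hline
L\geq&2m-1&2m&2m-2&2m-1&2m-2&2m-2\\
q&m&m+1&m&m&m-1&m-1\\
\text{bound}&D^{1-m}&\ \lambda_0D^{2-m}\ &D^{3-m}&\ D^{2-m}\ &\lambda_0^{-1}D^{1-m}&\ \lambda_0^{-1}D^{2-m}
\end{array}
\label{table}
\end{equation}
All six series therefore converge for $|\xi|\leq3$.

\emph{Step 3: the shortest blocks.} Creating a pair from the vacuum has squared amplitude $\alpha$. The block ST has second-order energy $-\alpha/(D+f+f')$. Hence
\begin{equation}
\ell_{\rm ST}=\alpha D^{-2}[1+O(1/D)],\qquad r_{\rm ST}=-\lambda_0[1+O(1/D)].
\end{equation}

For a three-site block, let $D_1,D_2$ be the diagonal excitation energies of the two one-pair states. In terms of the end fields, $D_i=D+f_i$ for STS and $D_i=D+f_i+1$ for TST. In both cases the state with one pair on each bond has energy $D_1+D_2-2$.

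Let $\rho$ be the ratio of the squared matrix elements for the second and first excitations of the middle site. Then $\rho=1$ for a middle T site and $\rho=(2S-1)/S$ for a middle S site. Fourth-order perturbation theory gives the term of order $\tau_1^2\tau_2^2$ as
\begin{equation}
\alpha^2\,\frac{D_1+D_2}{D_1^2D_2^2}\Big[1-\rho\,\frac{D_1+D_2}{D_1+D_2-2}\Big].
\end{equation}
By rule (c), every monomial of $r_B$ contains $\tau_1^2\tau_2^2$. Differentiating in $f_1$ and $f_2$, we obtain
\begin{equation}
r_{\rm STS}=-\frac{8\alpha^2}{D^6}+O\Big(\frac{\alpha^2}{D^7}\Big),\qquad
r_{\rm TST}=-\frac{4\alpha\gamma^2}{D^5}+O\Big(\frac{\alpha^2}{D^6}\Big).
\end{equation}

\emph{Step 4: a cancellation.} According to Eq.~(\ref{table}), the block STSTS could contribute to $u$ at the same order as STS. We show that its monomials of lowest bond degree, eight, vanish.

In these monomials each of the four bonds carries either $\tau_b^2$ or $z_b^2$, and bonds 1 and 4 carry $\tau_b^2$. Let $\pi_b$ be the net number of pairs created on bond $b$. The five occupations are
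\[
\pi_1,\quad\pi_1+\pi_2,\quad\pi_2+\pi_3,\quad\pi_3+\pi_4,\quad\pi_4.
\]
In each Rayleigh--Schr\"odinger term, a bond with $\tau_b^2$ makes exactly one excursion $0\to\pm1\to0$. The coefficient is therefore a sum over models in which each such $\pi_b$ is restricted to $\{0,1\}$ or to $\{0,-1\}$. On a bond with $z_b^2$, we have $\pi_b=0$. Also, $\pi_1,\pi_4\geq0$.

Suppose that $\pi_2$ is restricted to $\{0,1\}$. Then $z_1=z_2=0$, all four values of $(\pi_1,\pi_2)$ are allowed, and both matrix elements of $T^+$ equal $\sqrt2$. Bond 1 is thus an independent two-level system. The energy is additive and has no monomial containing both $\tau_1$ and $\tau_2$. The same argument decouples bond 4 if $\pi_3$ is restricted to $\{0,1\}$.

In the remaining cases $\pi_2,\pi_3\leq0$. Since $\pi_2+\pi_3\geq0$, the middle S site is frozen, and the coefficient again vanishes. Consequently $r_{\rm STSTS}=O(\alpha^3D^{-10})$.

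Steps 2--4 give, uniformly for $|\xi|\leq3$,
\begin{align}
p&=\xi+O(1/D),& u&=2\lambda_0[\xi+O(1/D)],& v&=\gamma^2D\xi^2/\alpha+O(1),\nonumber\\
\ell_S&=\tfrac12D[\xi+O(1/D)],& \ell_T&=-\lambda_0^{-1}[\xi+O(1/D)],& w&=O(1/\lambda_0).
\label{lead}
\end{align}

\emph{Step 5: the coefficients.} By Rouch\'e's theorem, $1-p$ has exactly one zero in $|\xi|<3$. It is real and equals $\xi_0=1+O(1/D)$. Put $\lambda=\lambda_0/\xi_0$ and $\eta=\lambda\zeta$. The maximum principle gives $1-p=(1-\eta)[1+O(1/D)]$ for $|\eta|\leq2$. Equations~(\ref{gen}) and (\ref{lead}) then give the meromorphic continuation
\begin{equation}
\sum_{k\geq2}\varphi_k\eta^k=
\frac{[\eta^2+O(1/D)](1-\eta)-D^{-1}[2\eta^3+\gamma^2\eta^4/2+O(1/D)]}
{(1-\eta)^2-D^{-2}[4\gamma^2\eta^3+O(1/D)]}+O(1/D).
\label{scaled}
\end{equation}
All error terms are analytic in this disk. For a large constant $R$, every pole lies in $|1-\eta|<R/(2D)$. We write Cauchy's integral for $\varphi_k$ as the integral over $|\eta|=2$ minus the integral over $|1-\eta|=R/D$.

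On the outer circle, Eq.~(\ref{scaled}) equals $\eta^2/(1-\eta)+O(1/D)$. The first term integrates to zero for $k\geq2$, so this circle contributes $O(2^{-k}/D)$.

On the inner circle put $\eta=1-\omega/D$. This yields
\begin{equation}
\varphi_k=\oint_{|\omega|=R}\frac{d\omega}{2\pi i}
\Big[\frac{\omega-2-\gamma^2/2}{\omega^2-4\gamma^2}+O(1/D)\Big]\Big(1-\frac\omega D\Big)^{-k-1}+O(2^{-k}/D),
\label{contour}
\end{equation}
where the square bracket does not depend on $k$. The bound in Eq.~(\ref{global}) follows at once. For bounded $k/D$, the power equals $e^{\omega k/D}+O(1/D)$, and the residues give Eq.~(\ref{phi}). Taking the difference in $k$ multiplies the integrand by $\omega/D+O(D^{-2})$, which gives Eq.~(\ref{dphi}).
\end{proof}

\section{Results and discussion}

\subsection{Ground-state phase diagram}

Let $|\psi_n\rangle$ be the ground state of an $n$-cluster constructed in Lemma~\ref{kt}. The phase diagram contains the states
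\begin{align}
|\mathrm{UPA}\rangle&=\bigotimes_i|S_i^z=S\rangle\otimes|s\rangle_i,\\
|\mathrm{CL}_n\rangle&=\bigotimes_{\rm clusters}|\psi_n\rangle\otimes|s\rangle\qquad(n\geq1),\\
|\mathrm{SPA}\rangle&=\bigotimes_i|S_i^z=S\rangle\otimes|{\uparrow},{\uparrow}\rangle_i.
\end{align}
It also contains the quantum ferrimagnet FRI$_2$, which is the case $n=\infty$. The cluster phase CL$_n$ has a period of $n+1$ cells and breaks translation symmetry.

Let $\kappa$ be the first positive zero of $\Phi$. For $\gamma\neq0$ we have $8\gamma\Phi(s)=(2+\gamma)^2e^{-2\gamma s}-(2-\gamma)^2e^{2\gamma s}$, so
\begin{equation}
\kappa=\begin{cases}
\dfrac{\sqrt2}{\Delta}\arctan\dfrac{\Delta}{2\sqrt2},&S=1/2,\\[2mm]
1/2,&S=1,\\[1mm]
\dfrac1{2\gamma}\ln\Big|\dfrac{2+\gamma}{2-\gamma}\Big|,&S\geq3/2,\quad\gamma=\Delta\sqrt{S-1}\neq2.
\end{cases}
\label{kappa}
\end{equation}
Finally, define $\varepsilon_n=\mu+(n+1)\E_{n-1}-n\E_n$ for $n\geq1$.

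\begin{theorem}
Let $0<\Delta\leq\Delta_0$ and $D\geq D_0$.

(i) If $\mu\leq-C_0/D$, the ground state is SPA for $\varepsilon<-\mu$ and UPA for $\varepsilon>-\mu$. If $|\mu|<C_0/D$, it is UPA for $\varepsilon>3C_0/D$.

(ii) Let $\mu\geq C_0/D$ and $\gamma^2\neq4$. There is an integer
\begin{equation}
N=\kappa D+O(1)
\end{equation}
and a number $\varepsilon_*$ with $\varepsilon_1>\dots>\varepsilon_N>\varepsilon_*$, such that the ground state is
\[
\begin{array}{ll}
\mathrm{UPA}&\text{for }\varepsilon>\varepsilon_1,\\
\mathrm{CL}_n&\text{for }\varepsilon_{n+1}<\varepsilon<\varepsilon_n\quad(1\leq n<N),\\
\mathrm{CL}_N&\text{for }\varepsilon_*<\varepsilon<\varepsilon_N,\\
\mathrm{FRI}_2&\text{for }\varepsilon<\varepsilon_*.
\end{array}
\]
All these boundaries equal $\mu+2\alpha/D+O(\alpha/D^2)$. In this part, $D_0$ and the error constants also depend on a lower bound for $|\gamma^2-4|$.

(iii) Let $S\geq3/2$, $\Delta_0>2/\sqrt{S-1}$ and $\mu\geq C_0/D$. For each $D\geq D_0$ there is an anisotropy $\Delta_*=2/\sqrt{S-1}+O(1/D)$ at which every phase CL$_n$, $n\geq1$, is the ground state on a nonempty interval $\varepsilon_{n+1}<\varepsilon<\varepsilon_n$.
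\end{theorem}

\begin{proof}
(i) Put $y'=1-T^z$. We have $S^-S^+\leq2Sx$ and $T^-T^+\leq2y'$. For any $a>0$, we also have $S^+T^-+S^-T^+\geq-aS^-S^+-a^{-1}T^-T^+$. Therefore
\[
[\mathbf S\cdot\mathbf T]_\Delta\geq S-(1+a\Delta S)x-(S+\Delta/a)y'.
\]
Sum over the bonds of an $n$-cluster, add the Zeeman terms and choose $a=(g_2h-2)/(2\Delta S)$. The coefficient of each $x$ is then nonnegative. The coefficient of each $y'$ is
\[
-\mu-\frac{4\alpha}{g_2h-2}\geq-\mu-\frac{C_0}{D},
\]
for large $C_0$, because $g_2h-2\geq D/2$. Since $y'\leq2$,
\begin{equation}
E_n+g_2hS(n+1)\geq n\mu-2n\max(0,\mu+C_0/D).
\end{equation}
For $\mu\leq-C_0/D$ the polarized state attains this bound, and $e_n-e_0=n(\varepsilon+\mu)/(n+1)$. For $|\mu|<C_0/D$ the bound gives $e_n-e_0\geq n(\varepsilon-3C_0/D)/(n+1)$. Both assertions follow.

(ii) Put $\bar e=\sum_{k\geq1}V_k$, $B_n=\E_n-n\bar e$ and $G_n=\sum_{k>n}V_k$. Equations~(\ref{En}) and (\ref{Vk}) give
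\begin{align}
e_n-e_{n-1}&=\frac{\varepsilon-\varepsilon_n}{n(n+1)},&
\varepsilon_n-\varepsilon_{n+1}&=(n+1)V_{n+1},\label{steps}\\
e_n-e_\infty&=\frac{\mu-\bar e+B_n-\varepsilon}{n+1},&
B_n-B_{n-1}&=-G_n.\label{tail}
\end{align}
Write $G_n=A\lambda^{n+1}\chi_n$. For bounded $n/D$, Eq.~(\ref{global}) gives $\chi_n=\varphi_{n+1}+O(D^{-3})$.

The function $\Phi$ is positive on $[0,\kappa)$, and $\Phi'(\kappa)=-|4-\gamma^2|/2<0$. Choose a fixed small interval around $\kappa$ on which $\Phi'\leq-c$. By Eq.~(\ref{phi}), $\varphi_n$ and $\chi_n$ are positive when $n/D$ lies to the left of this interval. Inside it, Eq.~(\ref{dphi}) shows that $\chi_n$ decreases by at least $c/(2D)$ at each step.

Thus $\chi_n$ changes sign once in the interval. Let $N$ be the last index before this change with $\chi_N>0$. Equation~(\ref{phi}) gives $N=\kappa D+O(1)$. For $n\leq N$ in the interval, we also have $\varphi_n=\chi_{n-1}+O(D^{-3})\geq c/(2D)-O(D^{-3})>0$. We have shown that
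\begin{equation}
V_2,\dots,V_N>0,\qquad G_1,\dots,G_N>0,\qquad G_{N+1}\leq0,\qquad G_{N+2}\leq-\frac{c}{2D}A\lambda^{N+3}.
\end{equation}
It remains to exclude all longer clusters. Equation~(\ref{global}) gives
\[
\sum_{n\geq N+3}|G_n|\leq CA\lambda^{N+4}<|G_{N+2}|,
\]
because $\lambda=O(D^{-3})$. Hence $B_N$ is the minimum of the entire sequence $B_n$.

Set $\varepsilon_*=\mu-\bar e+B_N$. Then $\varepsilon_N-\varepsilon_*=(N+1)G_N>0$. For $\varepsilon<\varepsilon_*$, Eq.~(\ref{tail}) gives $(n+1)(e_n-e_\infty)\geq\varepsilon_*-\varepsilon$ for every finite $n$. Each singlet then costs a positive energy, and the phase is FRI$_2$.

For $\varepsilon>\varepsilon_*$, the same equation gives $e_N<e_n$ for all $N<n\leq\infty$. Equation~(\ref{steps}) orders $\varepsilon_1,\dots,\varepsilon_N$ and selects the stated minimizer among $n\leq N$. The estimate of the boundaries follows from $\E_1=-2\alpha/D+O(\alpha/D^2)$ and $\sum_{k\geq2}k|V_k|=O(\alpha/D^2)$.

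(iii) For $\gamma$ near 2, the denominator of Eq.~(\ref{scaled}) has two simple real zeros, $\eta_\pm=1\mp2\gamma/D+O(D^{-2})$. At $\eta_+$ we have $u,v>0$ and $1-p=\sqrt{uv}$. The numerator in Eq.~(\ref{gen}) is then the square of
\begin{equation}
\sqrt v\,\ell_S+\sqrt u\,\ell_T=\frac{D^{3/2}}{\sqrt\alpha}\Big[\frac\gamma2-1+O(1/D)\Big].
\end{equation}
This real expression is continuous in $\Delta$ and changes sign. It therefore vanishes at some $\Delta_*=2/\sqrt{S-1}+O(1/D)$.

At $\Delta_*$ the pole $\eta_+$ is removable. The other residue in Eq.~(\ref{contour}) gives, uniformly in $k\geq2$,
\[
\varphi_k=[1+O(1/D)]\,\eta_-^{-k-1}+O(2^{-k}/D)>0.
\]
By Eq.~(\ref{steps}), the whole sequence $\varepsilon_n$ decreases strictly, and $n$ is the unique minimizer for $\varepsilon_{n+1}<\varepsilon<\varepsilon_n$.
\end{proof}

At $\Delta=0$ all $V_k$ vanish, and the boundaries collapse onto the direct FRI$_2$--UPA line $\varepsilon=\mu$ of Ref.~\cite{source}. The theorem is uniform as $\Delta\to0^+$. For $D\geq D_0$, this line is therefore split by an arbitrarily weak transverse exchange as well as by an isotropic one. The UPA--SPA line in part (i) is not shifted, as expected from localized-magnon theory \cite{magnon}.

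\subsection{Magnetization curves}

The state $|\psi_n\rangle$ lies in the neutral sector. The total $z$ component of spin per cell is thus exactly $S-n/(n+1)$ throughout CL$_n$, and every cluster phase is a plateau of this quantity.

By homogeneity and Lemma~\ref{kt}, $\E_n/D$ is analytic in $1/D$ and bounded by $Cn$ on a fixed disk. Its leading term is $-2n\alpha/D^2$. The magnetic moment per cell is therefore
\begin{equation}
M_n=-\frac{\partial e_n}{\partial h}
=g_2S-\frac{n}{n+1}\Big\{g_1+(g_2-g_1)\Big[\frac{2\alpha}{D^2}+O(D^{-3})\Big]\Big\}.
\end{equation}
Its weak field dependence is the quasi-plateau effect known for unequal g-factors \cite{ohanyan}.

\begin{corollary}
Fix $S$, $\Delta>0$ with $\gamma^2\neq4$, and $0<\varepsilon<2S$. Let $g_2/g_1\to\infty$. Above a field $h_0$ with $g_1h_0=O(g_1/g_2)$, the magnetization curve starts in FRI$_2$, passes through
\begin{equation}
\kappa\,(2S-\varepsilon)\,\frac{g_2}{g_1}+O(1)
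\end{equation}
distinct cluster phases, enters UPA, and saturates at $g_1h=2S+\varepsilon$.
\end{corollary}

\begin{proof}
Choose $h_0$ so that $D(h_0)=\max(D_0,C_0/\varepsilon)$. By the theorem, the phase is FRI$_2$ as long as $\mu\geq\varepsilon$. It is UPA once $\varepsilon-\mu>C/D$, until SPA takes over at $\mu=-\varepsilon$.

In the remaining field interval $0<\varepsilon-\mu\leq C/D$, we have
\[
D=2S+(g_2/g_1-1)(2S-\mu)=(2S-\varepsilon)g_2/g_1+O(1).
\]
Hence $N$ varies by $O(1)$ across the interval, and no CL$_n$ with $n>\max N$ occurs. For each $n<\min N$, the continuous function $\varepsilon-(\varepsilon_n+\varepsilon_{n+1})/2$ changes sign. So CL$_n$ occupies an open interval of fields.
\end{proof}

For $S=1/2$, $\Delta=1$ and $U=0$, we have $\varepsilon=2t$, and the corollary gives Eq.~(\ref{headline}).

\subsection{Fermionic concurrence}

For one spin projection $\sigma$, the concurrence between the two interstitial sites of a cell is \cite{deng}
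\begin{equation}
\mathcal C=2\max\Big\{0,\ |\langle c_{1\sigma}^\dagger c_{2\sigma}\rangle|-\sqrt{\langle n_{1\sigma}n_{2\sigma}\rangle\langle(1-n_{1\sigma})(1-n_{2\sigma})\rangle}\Big\}.
\end{equation}
In any mixture of triplet states both sites are singly occupied, so the hopping expectation vanishes and $\mathcal C=0$. In the singlet $|s\rangle$ we have $\langle n_{1\sigma}n_{2\sigma}\rangle=0$, and the Hellmann--Feynman theorem gives $\langle c_{1\sigma}^\dagger c_{2\sigma}\rangle=\frac14\partial\varepsilon/\partial t$. The concurrence averaged over the cells of CL$_n$ is therefore exactly
\begin{equation}
\overline{\mathcal C}_n=\frac{1}{n+1}\,\frac{4t}{\sqrt{U^2+16t^2}}.
\end{equation}
For $U=0$, the Ising model has a single field-induced jump from 0 to 1 \cite{source}. In the quantum model, the concurrence rises through all the values $1/(N+1),\dots,1/3,1/2$ before it reaches 1.

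\section{Conclusion}

We have extended the ground-state analysis of the spin-electron diamond chain with different Land\'e g-factors to quantum nodal spins of any size, with XXZ or isotropic exchange and Coulomb repulsion. For a large mismatch $D$ and $\gamma^2\neq4$, the phases between FRI$_2$ and UPA are exactly CL$_1,\dots,$CL$_N$, where $N=\kappa D+O(1)$ and $\kappa$ is given by Eq.~(\ref{kappa}). For $S\geq3/2$, the cascade becomes infinite at a tuned anisotropy. The steps of the total spin and of the fermionic concurrence are known exactly.

The theorem does not cover low fields, $D<D_0$, or the small region $|\mu|<C_0/D$, $\varepsilon\leq3C_0/D$ around the triple point of the Ising model. We have not computed the constants $D_0$ and $C_0$. The first cluster phase has a width close to $4S\Delta^2/D^2$ in $\varepsilon$, and successive widths typically shrink by a factor of order $\Delta^2/D^3$. An experiment could therefore resolve at most the first few steps.

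\end{document}
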